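\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Singular Gelfand-Tsetlin modules as limits]{Singular Gelfand-Tsetlin $\mathfrak{gl}(n)$-modules as limits of generic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Grantcharov and Ramirez proved that the space spanned by the integer shifts of a singular tableau of index $2$ is a Gelfand-Tsetlin module, with multiplicities given by counting tableaux. We give a short proof, valid for every index. The module is a limit of generic submodules of one fixed module, and the multiplicity formula holds because passing to the limit preserves the dimension of a subspace. No basis of the limit, no divided differences and no coinvariant algebras are needed. For index $2$ we then show that the limit is the module of Futorny, Grantcharov and Ramirez, and we deduce their results on its structure.
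\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The formulas of Gelfand and Tsetlin \cite{GT} describe the finite-dimensional irreducible representations of $\gl(n)$ in terms of triangular tableaux. Their denominators are differences of entries of one row. If none of these differences is an integer, the same formulas define the infinite-dimensional \emph{generic} modules of \cite{DFO}. This paper is about the remaining, \emph{singular}, case.

Fix $n\geq 2$ and let $U=U(\gl(n))$. The \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U$ is generated by the centers $Z_k$ of $U(\gl(k))$, $1\le k\le n$, where $\gl(k)$ is embedded as the upper left corner. For a $\Gamma$-module $M$ and a maximal ideal $\sm$ of $\Gamma$, let $M_\sm$ be the space of vectors killed by a power of $\sm$. A $U$-module $M$ is a \emph{Gelfand-Tsetlin module} if $M=\bigoplus_\sm M_\sm$.

Write $T_n(\C)$ for the space of complex arrays $v=(v_{ki})_{1\le i\le k\le n}$, and $T_{n-1}(\Z)$ for the group of integer arrays whose $n$-th row is zero. The group $G=S_n\times\cdots\times S_1$ permutes the entries within the rows. The algebra $\Gamma$ is identified with the algebra of $G$-invariant polynomials on $T_n(\C)$, so each $w\in T_n(\C)$ gives a maximal ideal $\sm_w$. Given $v\in T_n(\C)$, set
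$$\Omega=v+T_{n-1}(\Z),\qquad V(T(v))=\bigoplus_{w\in\Omega}\C\,T(w),\qquad \widehat\sm=\{w\in\Omega\mid \sm_w=\sm\}.$$
The formal symbols $T(w)$ are called tableaux. Futorny, Grantcharov and Ramirez \cite{FGR} studied the following question.

\medskip
\noindent{\bf Problem:} {\it Make $V(T(v))$ into a Gelfand-Tsetlin module in which, for every $\sm$, the subspace $V(T(v))_\sm$ is spanned by the $T(w)$ with $w\in\widehat\sm$.}
\medskip

Two distinct positions $(k,i),(k,j)$ in a row $k<n$ form a \emph{singular pair} if $v_{ki}-v_{kj}\in\Z$. The pair is \emph{critical} for $w\in\Omega$ if $w$ lies on the \emph{critical hyperplane} $x_{ki}=x_{kj}$, and $w$ is \emph{maximal critical} if all singular pairs are critical for it. The vector $v$ is \emph{singular of index $2$} if it has singular pairs and they are pairwise disjoint. The main theorem of \cite{FGR} is the index $2$ case of the following statement.

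\medskip
\noindent{\bf Theorem A.} {\it For every $v\in T_n(\C)$, the space $V(T(v))$ carries a Gelfand-Tsetlin $\gl(n)$-module structure with $V(T(v))_\sm=\bigoplus_{w\in\widehat\sm}\C\,T(w)$ for all $\sm$. If $v$ is singular of index $2$ with $t$ singular pairs, and $w\in\Omega$ lies on exactly $\ell$ critical hyperplanes, then
$$\dim V(T(v))_{\sm_w}=2^{t-\ell}.$$
In particular, this dimension is $1$ when $w$ is maximal critical.}
\medskip

The proof in \cite{FGR}, which extends the case $t=1$ treated in \cite{FGR1}, defines operators on formal \emph{derivative tableaux}, verifies the commutation relations, and then determines the action of $\Gamma$ by a separate argument. Shorter and more general constructions followed. Zadunaisky \cite{Za}, for $t=1$, and Ram\'irez and Zadunaisky \cite{RZ}, for any index, specialize a lattice in a module over a field of rational functions. Their lattice has a basis built from divided differences. Vishnyakova \cite{Vi} interpreted derivative tableaux as linear functionals. The work closest to ours is that of Early, Mazorchuk and Vishnyakova \cite{EMV}. They observe that $U$ acts on the dual space $\Gamma^*$, and they exhibit a basis of the required submodule for any index. To show that its span is stable they rewrite the Gelfand-Tsetlin formulas with divided differences, and for linear independence they use theorems of Bernstein-Gelfand-Gelfand and of Soergel on coinvariant algebras. Generalizations appear in \cite{FGRZ}, through Schubert calculus, and in \cite{MV}, through germs of invariant functions and the invariant theory of reflection groups.

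Thus the statement of Theorem A is known, and our contribution is the proof. We keep the first observation of \cite{EMV}, which we reprove, and replace everything after it by linear algebra. Move $v$ along a line $v+\ep u$. The evaluations at the points $w+\ep u$, $w\in\Omega$, span a generic submodule of $\Gamma^*$. Now let $\ep$ tend to $0$, and take the limit of this \emph{subspace} rather than of its basis vectors. A limit of submodules is a submodule, and a limit of $d$-dimensional subspaces has dimension $d$. So when $d$ characters collide they leave behind a generalized eigenspace of dimension $d$, which is Theorem A. Neither the stability nor the dimension count requires knowing the elements of the limit, and the type of the singularity plays no role. The only representation theory we use is the classical finite-dimensional Theorem \ref{thm-GT}. Limits of subspaces are of course a standard device; for colliding point evaluations they appear in the work of de Boor and Ron on interpolation \cite{dBR}.

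For index $2$ the limit does not depend on $u$, and it is the module constructed in \cite{FGR} (Corollary \ref{cor-same}). We do not compare it with the earlier modules in higher index. For completeness we also derive the other two main theorems of \cite{FGR}. In both, $v$ is singular of index $2$ with $t$ singular pairs, and
$$c_{kj}=\sum_{1\le i_1,\dots,i_j\le k}E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ji_1},\qquad 1\le j\le k,$$
are the usual generators of $Z_k$. The size of the largest Jordan cell is called the geometric multiplicity in \cite{FGR}.

\medskip
\noindent{\bf Theorem B.} {\it
\begin{itemize}
\item[(i)] Suppose that exactly $s$ singular pairs in row $k$ are not critical for $w\in\Omega$. Then on $V(T(v))_{\sm_w}$ all Jordan cells of all $c_{kj}$ have size at most $s+1$, and $c_{k2}$ has a cell of size $s+1$.
\item[(ii)] For $v'$ singular of index $2$, the modules $V(T(v))$ and $V(T(v'))$ are isomorphic exactly when $v$ and $v'$ lie in one orbit of $G\ltimes T_{n-1}(\Z)$.
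\item[(iii)] The module $V(T(v))$ is irreducible if and only if $v$ is \emph{regular}, that is, $v_{ki}-v_{k-1,j}\notin\Z$ for all $k,i,j$.
\end{itemize}}
\medskip

In \cite{FGR} the ``if'' part of (iii) is proved when the singular pairs lie in different rows, and the equivalence is Conjecture 1. The equivalence for $t=1$ is in \cite{GoR}, and the ``if'' part for any index is in \cite{EMV,FGRZ}.

\medskip
\noindent{\bf Theorem C.} {\it Let $w\in\Omega$ lie on exactly $\ell$ critical hyperplanes.
\begin{itemize}
\item[(i)] The number of isomorphism classes of irreducible subquotients $M$ of $V(T(v))$ with $M_{\sm_w}\ne0$ is at least $1$ and at most $2^{t-\ell}$.
\item[(ii)] Each such $M$ has $\dim M_{\sm_w}\le 2^{t-\ell}$. Hence $\dim M_{\sm_w}=1$ if $w$ is maximal critical.
\item[(iii)] If row $k$ contains $s$ singular pairs, then the Jordan cells of the $c_{kj}$ on any subquotient of $V(T(v))$ have size at most $s+1$. In particular, if no row contains two singular pairs, then all these cells have size at most $2$.
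\end{itemize}}
\medskip

Section \ref{sec-prelim} recalls the Gelfand-Tsetlin formulas and derives the action of $U$ on $\Gamma^*$. The limit is taken in Section \ref{sec-mod}. These two sections contain all that is needed for Theorem A. Section \ref{sec-der} computes the limit for index $2$ and compares it with \cite{FGR}. Theorems A, B and C are deduced in Section \ref{sec-proofs}.

\section{Index of notations}

\noindent
\S\ref{sec-intro}. $U$, $\Gamma$, $Z_k$, $c_{kj}$, $M_\sm$, $T_n(\C)$, $T_{n-1}(\Z)$, $G$, $\Omega$, $\sm_w$, $\widehat\sm$, $V(T(v))$.\\
\S\ref{ss-conv}. $\delta^{ki}$, $E_k^\pm$.\\
\S\ref{ss-fd}. $e^\pm_{ki}$, $h_k$.\\
\S\ref{ss-dual}. $f\cdot g$, $\Gamma^*$.\\
\S\ref{sec-mod}. $K$, $N^\circ$, $\lim N$, $u$, $T_\ep(w)$, $N_Y$, $V$.\\
\S\ref{sec-der}. $\Sigma$, $\Sigma(w)$, $p_r$, $\alpha_r$, $\tau_I$, $P_I$, $\D_I$, $\D_IT(w)$, $A_w$, $\pi_w$.

\section{Preliminaries}\label{sec-prelim}

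\subsection{Conventions}\label{ss-conv}
The coordinates on $T_n(\C)$ are $x=(x_{ki})$, and $\delta^{ki}$ is the array with $1$ in position $(k,i)$ and $0$ elsewhere. By the \emph{generators} of $U$ we mean the matrix units $E_k^+=E_{k,k+1}$ and $E_k^-=E_{k+1,k}$ for $k<n$, and $E_{kk}$ for $k\le n$.

Powers of distinct maximal ideals are coprime. Hence the sum of the subspaces $M_\sm$ of any $\Gamma$-module is direct. For the same reason, subquotients of Gelfand-Tsetlin modules are Gelfand-Tsetlin modules, and $M\mapsto M_\sm$ is exact on such modules.

\subsection{Finite-dimensional Gelfand-Tsetlin modules}\label{ss-fd}
For $1\le i\le k<n$ put
$$e^+_{ki}(x)=-\frac{\prod_{j=1}^{k+1}(x_{ki}-x_{k+1,j})}{\prod_{j\ne i}(x_{ki}-x_{kj})},\qquad
e^-_{ki}(x)=\frac{\prod_{j=1}^{k-1}(x_{ki}-x_{k-1,j})}{\prod_{j\ne i}(x_{ki}-x_{kj})},$$
and for $k\le n$ put $h_k(x)=k-1+\sum_i x_{ki}-\sum_i x_{k-1,i}$. An integer array $w$ is \emph{standard} if
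\begin{equation}\label{eq-standard}
w_{ki}-w_{k-1,i}\ge0,\qquad w_{k-1,i}-w_{k,i+1}>0\qquad(1\le i<k\le n).
\end{equation}

\begin{theorem}[\cite{GT}, \cite{Zh}]\label{thm-GT}
The direct sum $L$ of the finite-dimensional irreducible $\gl(n)$-modules with highest weights in $\Z^n$ has a basis $T(w)$, indexed by the standard arrays, such that
\begin{equation}\label{eq-GT}
E_k^\pm T(w)=\sum_{i=1}^k e^\pm_{ki}(w)\,T(w\pm\delta^{ki}),\qquad E_{kk}T(w)=h_k(w)T(w),
\end{equation}
where terms with a nonstandard array are omitted. There is an algebra isomorphism $\Gamma\to\C[x]^G$, $c\mapsto c(x)$, such that $cT(w)=c(w)T(w)$.
\end{theorem}

We identify $\Gamma$ with $\C[x]^G$. Then $\sm_w=\{f\in\Gamma\mid f(w)=0\}$, and $\sm_w=\sm_{w'}$ if and only if $w'\in Gw$. In particular, every $\widehat\sm$ is finite. On $Z_k$ the identification is the Harish-Chandra isomorphism onto the symmetric polynomials in row $k$. The Casimir element $c_{k2}$ becomes $\sum_i\big(x_{ki}+\frac{k-1}2\big)^2$ plus a constant.

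\subsection{The module $\Gamma^*$}\label{ss-dual}
The next statement and the divisibility argument in its proof are taken from \cite[Proposition 1]{EMV}.

\begin{proposition}\label{prop-dual}
The formulas
\begin{equation}\label{eq-right}
(f\cdot E_k^\pm)(x)=\sum_{i=1}^k e^\pm_{ki}(x)\,f(x\pm\delta^{ki}),\qquad f\cdot E_{kk}=h_kf
\end{equation}
make $\Gamma$ a right $U$-module, on which the subalgebra $\Gamma\subset U$ acts by multiplication.
\end{proposition}

\begin{proof}
Let $f\in\Gamma$. The rational function $f\cdot E_k^\pm$ is $G$-invariant, because $G$ permutes its summands. Its product with $\Delta=\prod_{i<j}(x_{ki}-x_{kj})$ is a polynomial which is skew-symmetric in row $k$, and hence divisible by $\Delta$. So $f\cdot E_k^\pm\in\Gamma$, and (\ref{eq-right}) defines a right action on $\Gamma$ of the free algebra on the generators.

Let $p$ be an element of this free algebra, of degree at most $d$, whose image in $U$ is some $c\in\Gamma$. Pair $L$ with $\Gamma$ by $\langle T(w),f\rangle=f(w)$. If $w$ is an integer array for which all the differences in (\ref{eq-standard}) exceed $d$, then no term is omitted when $pT(w)$ is computed from (\ref{eq-GT}). Therefore
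$$(f\cdot p)(w)=\langle pT(w),f\rangle=c(w)f(w).$$
The set of such $w$ contains arbitrarily large cubes of integer points, so $f\cdot p=cf$ as polynomials. The case $c=0$ shows that the action factors through $U$, and the general case gives the last assertion.
\end{proof}

Thus the full dual space $\Gamma^*$ is a left $U$-module, with $(g\varphi)(f)=\varphi(f\cdot g)$.

\section{Module structure on $V(T(v))$}\label{sec-mod}

In this section $v$ is arbitrary. Let $K=\C((\ep))$, and let $\Gamma^*((\ep))$ be the $K$-space of formal Laurent series with coefficients in $\Gamma^*$. The algebra $U$ acts on it coefficientwise, hence $K$-linearly. A series $F$ is determined by its values $F(f)\in K$, $f\in\Gamma$.

\begin{definition}
For a $K$-subspace $N\subseteq\Gamma^*((\ep))$, put $N^\circ=N\cap\Gamma^*[[\ep]]$. The \emph{limit} of $N$ is the subspace
$$\lim N=\{F|_{\ep=0}\mid F\in N^\circ\}\subseteq\Gamma^*.$$
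\end{definition}

\begin{lemma}\label{lem-limit}
If $N$ is $U$-stable, then so is $\lim N$. If $\dim_KN=d<\infty$, then $\dim_\C\lim N=d$.
\end{lemma}

\begin{proof}
The first claim holds because $U$ acts coefficientwise. For the second, the linear forms $F\mapsto F(f)$ separate the points of $N$, so $d$ of them give an isomorphism $N\to K^d$. It embeds $N^\circ$ in $\C[[\ep]]^d$. Hence $N^\circ$ is free over the principal ideal domain $\C[[\ep]]$, and its rank is $d$ because it spans $N$ over $K$. Since $N$ is closed under division by $\ep$, the kernel of $N^\circ\to\lim N$ is $\ep N^\circ$. Thus $\lim N\simeq N^\circ/\ep N^\circ\simeq\C^d$.
\end{proof}

Fix $u\in T_n(\C)$ with pairwise distinct entries in each row, for instance $u_{ki}=i$. For $w\in\Omega$ define $T_\ep(w)\in\Gamma^*[[\ep]]$ by
$$T_\ep(w)(f)=f(w+\ep u).$$
For $Y\subseteq\Omega$, let $N_Y$ be the $K$-span of $\{T_\ep(w)\mid w\in Y\}$.

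\begin{lemma}\label{lem-generic}
The series $T_\ep(w)$, $w\in\Omega$, are linearly independent over $K$. For $k<n$ and $c\in\Gamma$ they satisfy
\begin{equation}\label{eq-generic}
E_k^\pm T_\ep(w)=\sum_{i=1}^k e^\pm_{ki}(w+\ep u)\,T_\ep(w\pm\delta^{ki}),\qquad cT_\ep(w)=c(w+\ep u)T_\ep(w).
\end{equation}
In particular, $N_\Omega$ is $U$-stable.
\end{lemma}

\begin{proof}
By the choice of $u$, the denominators of $e^\pm_{ki}(w+\ep u)$ are nonzero in $K$. So (\ref{eq-generic}) follows by substituting $x=w+\ep u$ in Proposition \ref{prop-dual}. These formulas cover all the generators, since $E_{kk}\in\Gamma$.

The values of $T_\ep(w)$ on the elementary symmetric polynomials in row $k$ determine the set $\{w_{ki}+\ep u_{ki}\mid 1\le i\le k\}$. They therefore determine each $w_{ki}$, because the $u_{ki}$ are distinct. So the $T_\ep(w)$ are distinct algebra homomorphisms $\Gamma\to K$, and distinct characters are linearly independent.
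\end{proof}

\begin{theorem}\label{thm-main}
For every $Y\subseteq\Omega$ we have
\begin{equation}\label{eq-decomp}
\lim N_Y=\bigoplus_\sm\lim N_{Y\cap\widehat\sm},
\end{equation}
where the summand indexed by $\sm$ lies in $(\Gamma^*)_\sm$ and has dimension $|Y\cap\widehat\sm|$. In particular, $V:=\lim N_\Omega$ is a Gelfand-Tsetlin module with $\dim V_\sm=|\widehat\sm|$ for all $\sm$.
\end{theorem}

\begin{proof}
The dimensions are given by Lemmas \ref{lem-limit} and \ref{lem-generic}. Let $c\in\sm$ and $d=|Y\cap\widehat\sm|$. By (\ref{eq-generic}),
$$\prod_{w\in Y\cap\widehat\sm}\big(c-c(w+\ep u)\big)\,F=0\qquad\text{for all }F\in N_{Y\cap\widehat\sm}^\circ.$$
Since $c(w)=0$ for $w\in\widehat\sm$, setting $\ep=0$ shows that $c^d$ kills $\lim N_{Y\cap\widehat\sm}$. The ideal $\sm$ is finitely generated, so this space lies in $(\Gamma^*)_\sm$.

It follows that the sum on the right of (\ref{eq-decomp}) is direct, and it is clearly contained in $\lim N_Y$. If $Y$ is finite, both sides have dimension $|Y|$ and so are equal. The general case follows, because each element of $\lim N_Y$ lies in $\lim N_{Y'}$ for some finite $Y'\subseteq Y$. Finally, $V$ is $U$-stable by the same two lemmas.
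\end{proof}

\section{Derivative tableaux}\label{sec-der}

This section is not used in the proof of Theorem A. Here $v$ is singular of index $2$, with singular pairs $\{(k_r,i_r),(k_r,j_r)\}$, $r\in\Sigma=\{1,\dots,t\}$. Replacing $v$ by another point of $\Omega$ does not change $V$, so we assume, as in \cite{FGR}, that $v$ is maximal critical. We follow \cite{Vi,EMV} in reading derivative tableaux as functionals. Counterparts of the results below for any index can be found in \cite{EMV,FGRZ}.

Let $\tau_r\in G$ transpose the $r$-th pair, let $p_r=x_{k_ri_r}-x_{k_rj_r}$, and let $\D_r$ be the derivative along $\alpha_r=\frac12(\delta^{k_ri_r}-\delta^{k_rj_r})$. For $I\subseteq\Sigma$ write $\tau_I$, $P_I$, $\D_I$ for the products of the $\tau_r$, $p_r$, $\D_r$ over $r\in I$. For $w\in\Omega$ let $\Sigma(w)=\{r\mid p_r(w)\ne0\}$, and define $\D_IT(w)\in\Gamma^*$ by
$$\D_IT(w)(f)=(\D_If)(w).$$
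Since every $f\in\Gamma$ is $\tau_r$-invariant,
\begin{equation}\label{eq-rel}
\D_IT(\tau_rw)=\begin{cases}\phantom{-}\D_IT(w),& r\notin I,\\ -\D_IT(w),& r\in I.\end{cases}
\end{equation}
In particular, $\D_IT(w)=0$ unless $I\subseteq\Sigma(w)$.

\subsection{Action of $\Gamma$}
Let $A_w=\C[y_r\mid r\in\Sigma(w)]/(y_r^2\mid r\in\Sigma(w))$ and $y_I=\prod_{r\in I}y_r$. Consider the algebra homomorphism
$$\pi_w:\Gamma\to A_w,\qquad \pi_w(f)=f\Big(w+\sum_{r\in\Sigma(w)}y_r\alpha_r\Big)=\sum_{I\subseteq\Sigma(w)}(\D_If)(w)\,y_I.$$

\begin{proposition}\label{prop-basis}
Let $w\in\Omega$.
\begin{itemize}
\item[(i)] The map $\pi_w$ is surjective.
\item[(ii)] The $\D_IT(w)$, $I\subseteq\Sigma(w)$, form a basis of $V_{\sm_w}$. Hence $V$ does not depend on $u$.
\item[(iii)] Under the linear isomorphism $V_{\sm_w}\to A_w$, $\D_IT(w)\mapsto y_{\Sigma(w)\setminus I}$, each $c\in\Gamma$ acts as multiplication by $\pi_w(c)$.
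\end{itemize}
\end{proposition}

\begin{proof}
(i) For $r\in\Sigma(w)$ the entry $w_{k_ri_r}$ differs from all other entries of its row. Choose a polynomial $q$ in one variable whose derivative is $2$ at this entry and $0$ at the others. Then $f=\sum_jq(x_{k_rj})$ lies in $\Gamma$, and $\pi_w(f)=f(w)+y_r$.

(ii) For $J\subseteq\Sigma$ and $f\in\Gamma$ we have
$$T_\ep(\tau_Jw)(f)=f(w+\ep\tau_Ju)=f\Big(w+\ep u-2\ep\sum_{r\in J}p_r(u)\alpha_r\Big).$$
So Taylor's formula gives
$$\sum_{J\subseteq I}(-1)^{|J|}T_\ep(\tau_Jw)=(2\ep)^{|I|}P_I(u)\,\D_IT(w)+O(\ep^{|I|+1}).$$
Since $P_I(u)\ne0$ and all $\tau_Jw$ lie in $\widehat\sm_w$, we get $\D_IT(w)\in V_{\sm_w}$. The $\D_IT(w)$ with $I\subseteq\Sigma(w)$ are the coordinates of $\pi_w$, so they are linearly independent by (i). Their number is $2^{|\Sigma(w)|}$, which is $\dim V_{\sm_w}$ by Theorem A.

(iii) This is the Leibniz rule $c\,\D_IT(w)=\sum_{J\subseteq I}(\D_Jc)(w)\,\D_{I\setminus J}T(w)$.
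\end{proof}

\begin{corollary}\label{cor-socle}
Every nonzero $\Gamma$-submodule of $V_{\sm_w}$ contains $\D_\emptyset T(w)$. Every vector of $V_{\sm_w}$ with a nonzero coefficient at $\D_{\Sigma(w)}T(w)$ generates $V_{\sm_w}$ over $\Gamma$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-basis}, the $\Gamma$-submodules correspond to the ideals of $A_w$. Every nonzero ideal contains $y_{\Sigma(w)}$, and every element with nonzero constant term is a unit.
\end{proof}

\subsection{Action of $\gl(n)$}
We have $p_r(v)=0$, $\D_rp_r=1$, and $\D_sp_r=0$ for $s\ne r$. Hence, for a rational function $h$ defined at $v$ and for $I,J\subseteq\Sigma$,
\begin{equation}\label{eq-P}
\D_{\Sigma\setminus J}(P_{\Sigma\setminus I}\,h)(v)=\begin{cases}(\D_{I\setminus J}h)(v),& J\subseteq I,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop-action}
Let $w=v+z\in\Omega$ and $I\subseteq\Sigma(w)$. Then $E_{kk}\D_IT(w)=h_k(w)\D_IT(w)$. For $k<n$ the functions $a_i(x)=P_{\Sigma\setminus I}(x)\,e^\pm_{ki}(x+z)$ are defined at $v$, and
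\begin{equation}\label{eq-action}
E_k^\pm\,\D_IT(w)=\sum_{i=1}^k\ \sum_{J\subseteq\Sigma}(\D_{\Sigma\setminus J}a_i)(v)\ \D_JT(w\pm\delta^{ki}).
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because $\D_rh_k=0$ for all $r$. At most one factor of the denominator of $e^\pm_{ki}(x+z)$ vanishes at $v$. Such a factor is $\pm p_r$ with $r\notin\Sigma(w)$, so it divides $P_{\Sigma\setminus I}$. Thus $a_i$ is defined at $v$. For $f\in\Gamma$, apply (\ref{eq-P}) with $J=\emptyset$ to the polynomial $h(x)=(f\cdot E_k^\pm)(x+z)$. This gives
$$\big(E_k^\pm\,\D_IT(w)\big)(f)=(\D_Ih)(v)=\sum_{i=1}^k\D_\Sigma\big(a_i(x)f(x+z\pm\delta^{ki})\big)(v),$$
and (\ref{eq-action}) follows by the Leibniz rule.
\end{proof}

\begin{corollary}\label{cor-same}
The module $V$ is isomorphic to the module constructed in \cite{FGR}.
\end{corollary}

\begin{proof}
The underlying space of the latter is spanned by symbols $\D_IT(w)$ subject to the relations (\ref{eq-rel}). By Proposition \ref{prop-basis}(ii), sending each symbol to the functional of the same name is a linear isomorphism onto $V$. In \cite[Section 5]{FGR}, the vector $g\,\D_IT(v+z)$ is defined by applying $\D_\Sigma$ to $P_{\Sigma\setminus I}(x)\,gT(x+z)$, expanding by the Leibniz rule, and putting $x=v$. For the generators $g$ these are the formulas of Proposition \ref{prop-action}.
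\end{proof}

\begin{lemma}\label{lem-step}
Let $v$ be regular, $w\in\Omega$, $I\subseteq\Sigma(w)$, and $w'=w\pm\delta^{ki}$ with $k<n$. Put $I'=I\cup(\Sigma(w')\setminus\Sigma(w))$. Then the component of $E_k^\pm\D_IT(w)$ in $V_{\sm_{w'}}$ can be written as $\sum_{J\subseteq I'}b_J\D_JT(w')$ with $b_{I'}\neq0$.
\end{lemma}

\begin{proof}
We use the notation of Proposition \ref{prop-action}. If $(k,i)$ belongs to a pair $r$ that is critical for $w$, then $I'=I\cup\{r\}$. Otherwise $I'=I$. In both cases $a_i=P_{\Sigma\setminus I'}\,h$, where $h$ is defined at $v$, and $h(v)\ne0$ because $v$ is regular. By (\ref{eq-P}), the $i$-th summand of (\ref{eq-action}) has the stated form.

A summand with index $j\ne i$ contributes to the same component only if $w\pm\delta^{kj}\in Gw'$. Comparing the sums of squares in row $k$, we find that then $w_{kj}=w_{ki}$, so $(k,i),(k,j)$ form a critical pair $r$. In this case $a_j=-a_i\circ\tau_r$ and $w\pm\delta^{kj}=\tau_rw'$. On passing from $i$ to $j$, both factors of the $J$-th term in (\ref{eq-action}) therefore change sign if $r\in J$, and neither does if $r\notin J$. So the $j$-th summand equals the $i$-th one, and the component is twice the $i$-th summand.
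\end{proof}

\section{Proofs of main theorems}\label{sec-proofs}

\noindent{\bf Proof of Theorem A.}
By Theorem \ref{thm-main}, $V$ is a Gelfand-Tsetlin module with $\dim V_\sm=|\widehat\sm|$. Labelling a basis of each $V_\sm$ by the tableaux $T(w)$, $w\in\widehat\sm$, identifies $V(T(v))$ with $V$ and proves the first claim.

Now let $v$ have index $2$. The points of $\widehat\sm_w=Gw\cap\Omega$ are obtained from $w$ by permuting, within rows $k<n$, entries that are congruent modulo $\Z$, that is, by transposing some of the singular pairs. Exactly $t-\ell$ of these disjoint pairs have unequal entries. Hence $|\widehat\sm_w|=2^{t-\ell}$. \qed

\bigskip
\noindent{\bf Proof of Theorem B.}
(i) We use Proposition \ref{prop-basis}(iii). Let $S=\{r\in\Sigma(w)\mid k_r=k\}$, so that $|S|=s$. For $c\in Z_k$, the element $\pi_w(c)-c(w)$ is a polynomial without constant term in the $y_r$, $r\in S$, so its $(s+1)$-st power is zero. For $c=c_{k2}$ this element is $\sum_{r\in S}p_r(w)y_r$, and its $s$-th power is $s!\,P_S(w)\,y_S\ne0$.

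(ii) Suppose that $v'+T_{n-1}(\Z)=\sigma\Omega$ with $\sigma\in G$. By Proposition \ref{prop-basis}(ii) we may construct $V(T(v'))$ using the direction $\sigma u$. Since $f(\sigma w+\ep\sigma u)=f(w+\ep u)$ for $f\in\Gamma$, the two modules are the same subspace of $\Gamma^*$. Conversely, if the modules are isomorphic, then $V_{\sm_{v'}}\ne0$, and so $v'\in G\Omega$.

(iii) Suppose that $v_{ki}-v_{k-1,j}\in\Z$. Choose $u$ with $u_{ki}=u_{k-1,j}$, and let
$$Y=\{w\in\Omega\mid w_{ki}-w_{k-1,j}\ge0\}.$$
A term of (\ref{eq-generic}) can lead out of $Y$ only if $w_{ki}=w_{k-1,j}$ and the shift is $-\delta^{ki}$ or $+\delta^{k-1,j}$. The coefficient of such a term contains the factor $x_{ki}-x_{k-1,j}$, which vanishes at $w+\ep u$. So $N_Y$ is $U$-stable, and $\lim N_Y$ is a submodule of $V$. It is nonzero and proper by Theorem \ref{thm-main}, because $\emptyset\ne Y\ne\Omega$.

Conversely, let $v$ be regular and let $M$ be a nonzero submodule of $V$. Consider $w\in\Omega$ and $w'=w\pm\delta^{ki}$ with $k<n$. If $M_{\sm_w}\ne0$, then $\D_\emptyset T(w)\in M$ by Corollary \ref{cor-socle}. Lemma \ref{lem-step} with $I=\emptyset$, for which $I'\subseteq\Sigma(w')$, then gives $M_{\sm_{w'}}\ne0$. Hence $M_{\sm_w}\ne0$ for all $w\in\Omega$. In particular, $M$ contains the one-dimensional spaces $V_{\sm_w}$ with $w$ maximal critical.

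Next suppose that $V_{\sm_w}\subseteq M$ and $\Sigma(w)\subseteq\Sigma(w')$. Apply Lemma \ref{lem-step} with $I=\Sigma(w)$, so that $I'=\Sigma(w')$. By Corollary \ref{cor-socle} we obtain $V_{\sm_{w'}}\subseteq M$. Every point of $\Omega$ is reached from a maximal critical point by such steps, moving one entry of each pair away from the other. Therefore $M=V$. \qed

\bigskip
\noindent{\bf Proof of Theorem C.}
The submodule generated by a nonzero vector of $V_{\sm_w}$ has an irreducible quotient, and the image of the vector there is nonzero. This gives the lower bound in (i). Let $M_1,\dots,M_d$ be pairwise non-isomorphic irreducible subquotients with nonzero $\sm_w$-components. By the Schreier refinement theorem they all occur as factors of one finite filtration of $V$. Exactness of $M\mapsto M_{\sm_w}$ and Theorem A give
$$d\le\sum_{i=1}^d\dim(M_i)_{\sm_w}\le 2^{t-\ell},$$
which proves (i) and (ii). Part (iii) follows from Theorem B(i), since the identity $(c_{kj}-c_{kj}(w'))^{s+1}=0$ holds on $V_{\sm_{w'}}$ for every $w'\in\Omega$ and passes to subquotients. \qed

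\end{document}
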